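\documentclass[10pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{conj}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of the Gauss--Bonnet--Chern mass formula for graphs of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Sousa and Gir\~ao computed the Gauss--Bonnet--Chern mass of an asymptotically flat graph of any codimension, and deduced the positive mass theorem and the Penrose inequality when the normal bundle is flat. We derive their mass formulas by differentiating one determinant. The resulting identity holds on every oriented Euclidean submanifold, up to the boundary, so entire graphs and graphs with a horizon are treated together and without approximation.
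\end{abstract}

\section{Introduction}\label{intro}

Let $n\geq 3$. One calls a complete Riemannian manifold $(M^n,g)$, possibly with compact boundary, asymptotically flat of order $\tau$ when the complement of some compact set carries coordinates $x$, ranging over the exterior of a ball of $\mathbb{R}^n$, in which
\[
|g_{ij}-\delta_{ij}|+|x|\,|g_{ij,k}|+|x|^2|g_{ij,kl}|=O(|x|^{-\tau}).
\]
Commas denote partial derivatives, and repeated indices will be summed. To such a manifold Arnowitt, Deser and Misner \cite{ADM} attach the mass
\[
\mathrm{m}_{\mathrm{ADM}}=\frac{1}{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}(g_{ij,i}-g_{ii,j})\nu_j\,dS_r .
\]
Here $S_r=\{|x|=r\}$ has its Euclidean measure, $\nu=x/r$, and $\omega_{n-1}$ is the area of the unit sphere of $\mathbb{R}^n$.

Nonnegative scalar curvature leads to two lower bounds for this number. The positive mass theorem, which goes back to Schoen and Yau \cite{SY} and Witten \cite{W} (see \cite{BW} for recent work in arbitrary dimension), bounds it by zero. The Penrose inequality, proved in \cite{HI,Bray} for $n=3$ and in \cite{BL} for $n\leq 7$, bounds it in terms of the area of a horizon. For graphs of codimension one, Lam \cite{Lam} approached both bounds by writing the scalar curvature as a divergence. His method was carried over to more general hypersurfaces by de Lima and Gir\~ao \cite{dLG}, and to graphs with flat normal bundle by Mirandola and Vit\'orio \cite{MV}.

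Ge, Wang and Wu \cite{GWW} (see also \cite{LN}) placed the ADM mass in a family indexed by an integer $1\leq q<n/2$. With $R$ the curvature tensor of $g$, put
\begin{equation}\label{P}
P_{(q)}^{ijkl}=\frac{1}{2^q}\,\delta^{a_1\cdots a_{2q-2}\,ij}_{b_1\cdots b_{2q-2}\,cd}
\left(\prod_{s=1}^{q-1}R_{a_{2s-1}a_{2s}}{}^{b_{2s-1}b_{2s}}\right)g^{ck}g^{dl}.
\end{equation}
The $q$-th Gauss--Bonnet curvature is $L_{(q)}=P_{(q)}^{ijkl}R_{ijkl}$, and the $q$-th Gauss--Bonnet--Chern mass is
\begin{equation}\label{mass}
\mathrm{m}_q=c_q(n)\lim_{r\to\infty}\int_{S_r}P_{(q)}^{ijkl}g_{jk,l}\,\nu_i\,dS_r,
\qquad c_q(n)=\frac{(n-2q)!}{2^{q-1}(n-1)!\,\omega_{n-1}}.
\end{equation}
For $q=1$ these are the scalar curvature and the ADM mass. The number $\mathrm{m}_q$ is finite and independent of the coordinates as soon as $\tau>(n-2q)/(q+1)$ and $L_{(q)}$ is integrable \cite{GWW}. Under these two conditions, and leaving equality cases aside, the expected bounds are as follows.

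\begin{conj}\label{conj}
If $L_{(q)}\geq 0$ and $M$ has no boundary, then $\mathrm{m}_q\geq0$. If $L_{(q)}\geq 0$ and $\partial M$ is an outermost minimal hypersurface of area $A$, then
\begin{equation}\label{penrose}
\mathrm{m}_q\geq\frac{1}{2^q}\left(\frac{A}{\omega_{n-1}}\right)^{\frac{n-2q}{n-1}}.
\end{equation}
\end{conj}

For graphs, with convexity hypotheses on the boundary, these bounds were obtained in \cite{GWW} in codimension one. Graphs of higher codimension with flat normal bundle were handled by Li, Wei and Xiong \cite{LWX} for $q=2$, and by de Sousa and Gir\~ao \cite{dSG} for every $q$. This note gives a simpler proof of the three theorems of \cite{dSG}, whose setting we now describe.

Let $\Omega\subset\mathbb{R}^n$ be a bounded open set, possibly empty, with smooth boundary $\Sigma$. Consider a continuous map $f=(f^1,\dots,f^m):\mathbb{R}^n\setminus\Omega\to\mathbb{R}^m$, smooth away from $\Sigma$, which is asymptotically flat of order $\tau$ in the sense that
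\begin{equation}\label{decay}
|Df|+|x|\,|D^2f|+|x|^2|D^3f|=O(|x|^{-\tau/2}).
\end{equation}
Here $|Df|^2=\sum_\alpha|Df^\alpha|^2$. As in \cite{dSG}, it is a standing assumption that the graph $M\subset\mathbb{R}^n\times\mathbb{R}^m$ of $f$ is a smooth submanifold with (possibly empty) boundary. In the coordinates $x$ on its interior, the induced metric is $g_{ij}=\delta_{ij}+f^\alpha_if^\alpha_j$, and we set $G=\det(g_{ij})$.

Write $v=v^\top+v^\perp$ for the splitting of a vector into parts tangent and normal to $M$, and $B$ for the second fundamental form. The Newton tensor of order $2q-1$ is the normal-valued tensor
\begin{equation}\label{T}
(T_{(2q-1)})_i^j=\frac{1}{(2q-1)!}\,\delta^{a_1\cdots a_{2q-1}\,j}_{b_1\cdots b_{2q-1}\,i}
\left(\prod_{s=1}^{q-1}\big\langle B_{a_{2s-1}}^{b_{2s-1}},B_{a_{2s}}^{b_{2s}}\big\rangle\right)B_{a_{2q-1}}^{b_{2q-1}}.
\end{equation}
If $e_1,\dots,e_m$ is the standard basis of $\mathbb{R}^m$, the vectors $\eta_\alpha=(-Df^\alpha,e_\alpha)$ form a basis of the normal space at each interior point. Pairing $B$ and $T_{(2q-1)}$ with $\eta_\alpha$ gives operators $A_\alpha$ and $T_{(2q-1)\alpha}$ on the tangent space. With $[\,\cdot\,,\cdot\,]$ the commutator, put
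\[
I_q=\frac12c_q(n)\int_M\Big(L_{(q)}+(2q-1)!\,\big\langle[T_{(2q-1)\alpha},A_\beta]\,e_\alpha^\top,e_\beta^\top\big\rangle\Big)\frac{dM}{\sqrt G}.
\]

In all three theorems we assume that $n\geq3$, $1\leq q<n/2$, $\tau>(n-2q)/(q+1)$, and that $L_{(q)}$ is integrable on $M$. The integral $I_q$ then converges absolutely, as we shall see. The first theorem concerns entire graphs.

\begin{theorem}[\cite{dSG}]\label{thm1}
If $\Omega$ is empty, then $\mathrm{m}_q=I_q$. If in addition the normal bundle of $M$ is flat and $L_{(q)}\geq0$, then $\mathrm{m}_q\geq0$.
\end{theorem}

When $\Omega$ is not empty, let $\xi$ be the unit normal of $\Sigma$ pointing out of $\Omega$, let $K(v,w)=\langle D_v\xi,w\rangle$, and let
\begin{equation}\label{H}
H_p=\frac1{p!}\,\delta^{a_1\cdots a_p}_{b_1\cdots b_p}K_{a_1}^{b_1}\cdots K_{a_p}^{b_p}
\end{equation}
be the $p$-th mean curvature of $\Sigma$. Strict $p$-mean convexity means that $H_1,\dots,H_p$ are positive. The other two theorems identify the contribution of the boundary.

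\begin{theorem}[\cite{dSG}]\label{thm2}
If $f$ is locally constant on $\Sigma$ and extends smoothly across $\Sigma$, then
\[
\mathrm{m}_q=I_q+\frac12(2q-1)!\,c_q(n)\int_\Sigma\left(\frac{|Df|^2}{1+|Df|^2}\right)^qH_{2q-1}\,d\Sigma .
\]
\end{theorem}

\begin{theorem}[\cite{dSG}]\label{thm3}
If $f$ is locally constant on $\Sigma$ and $|Df|\to\infty$ as $x\to\Sigma$, then
\[
\mathrm{m}_q=I_q+\frac12(2q-1)!\,c_q(n)\int_\Sigma H_{2q-1}\,d\Sigma .
\]
If in addition the normal bundle of $M$ is flat, $L_{(q)}\geq0$, and the components of $\Sigma$ are star-shaped and strictly $(2q-1)$-mean convex, then \eqref{penrose} holds with $A=|\Sigma|=|\partial M|$.
\end{theorem}

Like the earlier proofs, ours follows Lam in applying the divergence theorem. What changes is the way the divergence is found. In \cite{dSG}, the vector field in \eqref{mass} is differentiated in graph coordinates, which brings in the Christoffel symbols, the inverse Gram matrix of the $\eta_\alpha$ and the normal derivatives of the $\eta_\alpha$. The boundary term is then computed with curvature identities from \cite{LWX}, and the commutator is removed with a formula from \cite{AKN}. Since the coordinates degenerate on a horizon, Theorem \ref{thm3} needs a further argument, an approximation of $f$ taken from \cite{MV}.

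We start instead from the Jacobian determinant $\Theta$ of the projection $M\to\mathbb{R}^n$, and define a vector field $Y$ by substituting the Newton tensor into its columns. The divergence of $Y$ is given by the product rule, the commutator is a sum of $2\times2$ minors, and on $\partial M$ all but one of the determinants in the flux have two proportional columns. Moreover $Y$ is smooth up to the boundary, however large $Df$ becomes. None of the ingredients listed above is needed. Apart from the equations of Gauss, Codazzi and Ricci, the only result we quote is the inequality of Guan and Li \cite{GL} for hypersurfaces of $\mathbb{R}^n$. It is used, exactly as in \cite{dSG}, only to pass from the mass formula to \eqref{penrose}.

\begin{rmk}
Differentiating $\Theta$ column by column is a standard device in the theory of minimal submanifolds, where it gives the formula for $\Delta\Theta$ \cite{FC,Wang}; that formula is known to simplify when the normal bundle is flat \cite{SWX}. Proposition \ref{div} below is this computation with one factor $B$ replaced by $T_{(2q-1)}$. In codimension one it reduces to an identity of Reilly \cite{R} (see also \cite[Section 8]{ALM}), which was applied to the ADM mass in \cite{dLG}. The point of this note is that, in any codimension, the flux of the resulting field is the mass integral.
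\end{rmk}

\section{Auxiliary results}\label{aux}

From now on we write $L$, $P$, $T$ and $T_\alpha$, omitting the order. Let $\pi$ be the orthogonal projection of $\mathbb{R}^{n+m}$ onto $\mathbb{R}^n=\mathbb{R}^n\times\{0\}$, and orient $M$ so that the homeomorphism $\pi:M\to\mathbb{R}^n\setminus\Omega$ preserves orientation. Unless we say otherwise, components refer to a local positive orthonormal frame $E_1,\dots,E_n$ of $M$. We denote by $D$ the Euclidean derivative, and by $\nabla$ the covariant derivative of tensors on $M$, including normal-valued ones.

\begin{lemma}\label{newton}
The tensor $T$ is symmetric, and
\begin{align}
\nabla_iT_{ij}&=0,\label{divT}\\
2P^{ijkl}B_{jl}&=(2q-1)!\,T^{ik},\label{PB}\\
L&=(2q-1)!\,\langle T_{ij},B_{ij}\rangle.\label{TB}
\end{align}
\end{lemma}

\begin{proof}
Symmetry follows by exchanging the two rows of indices of the Kronecker symbol in \eqref{T}. Each term of $\nabla_jT_i^j$ contains a factor $\nabla_jB_{a_s}^{b_s}$. This factor is symmetric in $j$ and $a_s$ by the Codazzi equation, while the Kronecker symbol is skew in them, so \eqref{divT} holds. By the Gauss equation $R_{ijkl}=\langle B_{ik},B_{jl}\rangle-\langle B_{il},B_{jk}\rangle$, we may replace $R_{ijkl}$ by $2\langle B_{ik},B_{jl}\rangle$ whenever it is contracted with an expression skew in $k$ and $l$. Doing so in the $q-1$ factors of \eqref{P} and comparing with \eqref{T} gives \eqref{PB}. Doing so in $L=P^{ijkl}R_{ijkl}$ then gives \eqref{TB}.
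\end{proof}

Define
\[
\Theta=\det(\pi E_1,\dots,\pi E_n).
\]
Thus $\Theta\,dM=dx_1\wedge\dots\wedge dx_n$, and $\Theta=1/\sqrt G$ in the interior of $M$. For $v,w\in\mathbb{R}^{n+m}$, let $\Theta_j(v)$ be the same determinant with $E_j$ replaced by $v$, and let $\Theta_{jk}(v,w)$ be the one with $E_j$ replaced by $v$ and $E_k$ by $w$. We set $\Theta_{jk}=0$ when $j=k$. If $v$ and $w$ are tangent to $M$, then
\begin{equation}\label{minors}
\Theta_j(v)=\Theta\,v_j,\qquad \Theta_{jk}(v,w)=\Theta\,(v_jw_k-v_kw_j).
\end{equation}
Now put
\begin{equation}\label{YQ}
Y=-\Theta_j(T_{ij})\,E_i,\qquad Q=-\Theta_{jk}(T_{ij},B_{ik}).
\end{equation}
These are contractions of tensors, so they do not depend on the positive orthonormal frame. As they involve only $B$ and the tangent planes, $\Theta$, $Y$ and $Q$ are smooth on all of $M$, boundary included. We first relate them to the quantities in the theorems.

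\begin{proposition}\label{graph}
In the interior of $M$, let $X=P^{ijkl}g_{jk,l}\,\partial_i$, with components taken in the coordinates $x$. Then
\[
(2q-1)!\,Y=2\Theta X,\qquad Q=\Theta\,\big\langle[T_\alpha,A_\beta]\,e_\alpha^\top,e_\beta^\top\big\rangle .
\]
\end{proposition}

\begin{proof}
Since $\langle e_\alpha^\perp,\eta_\beta\rangle=\delta_{\alpha\beta}$, every normal vector $v$ equals $\langle v,\eta_\alpha\rangle e_\alpha^\perp$. Since $\pi e_\alpha=0$, we have $\pi e_\alpha^\perp=-\pi e_\alpha^\top$. In our determinants, $v$ may therefore be replaced by the tangent vector $-\langle v,\eta_\alpha\rangle e_\alpha^\top$. Applying this to $T_{ij}$ and $B_{ik}$ and using \eqref{minors}, we obtain
\[
Y=\Theta\,T_\alpha e_\alpha^\top,\qquad
Q=\Theta\,\big(\langle T_\alpha e_\beta^\top,A_\beta e_\alpha^\top\rangle-\langle T_\alpha e_\alpha^\top,A_\beta e_\beta^\top\rangle\big).
\]
The operators $T_\alpha$ and $A_\beta$ are self-adjoint, so this is the stated formula for $Q$.

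In the coordinates $x$ we have $g_{jk,l}=f^\alpha_{jl}f^\alpha_k+f^\alpha_jf^\alpha_{kl}$, and the second term does not contribute to $X$ because $P$ is skew in $k$ and $l$. As $f^\alpha_{jl}=\langle B_{jl},\eta_\alpha\rangle$ and $f^\alpha_k=\langle e_\alpha^\top,\partial_k\rangle$, identity \eqref{PB} gives $2X=(2q-1)!\,T_\alpha e_\alpha^\top$, the expression for $X$ found in \cite{dSG}.
\end{proof}

\begin{proposition}\label{div}
On $M$,
\[
\dv Y=\frac{\Theta L}{(2q-1)!}+Q .
\]
If the normal bundle is flat, then $Q=0$.
\end{proposition}

\begin{proof}
Choose the frame so that $\nabla E_k=0$ at a given point. There $D_{E_i}E_k=B_{ik}$, and $D_{E_i}T_{ij}=-\langle T_{ij},B_{ik}\rangle E_k$ because its normal part vanishes by \eqref{divT}. Differentiating one column at a time,
\[
\dv Y=-E_i\big(\Theta_j(T_{ij})\big)=\langle T_{ij},B_{ik}\rangle\,\Theta_j(E_k)-\Theta_{jk}(T_{ij},B_{ik}).
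\]
Since $\Theta_j(E_k)=\Theta\,\delta_{jk}$, the formula follows from \eqref{TB}.

If the normal bundle is flat, the shape operators commute by the Ricci equation, so at each point some orthonormal basis makes $(B_{ij})$ diagonal. Only terms with $a_s=b_s$ for all $s$ then survive in \eqref{T}, so $(T_{ij})$ is diagonal too. A nonzero term of $Q$ would need $j=i=k$, and then $\Theta_{jk}=0$.
\end{proof}

If $f$ is locally constant on $\Sigma$, then $\pi$ restricts to a translation on each component of $\partial M$. We use it to identify $\partial M$ with $\Sigma$.

\begin{proposition}\label{bdry}
Suppose that $f$ is locally constant on $\Sigma$, and let $\mu$ be the unit conormal of $\partial M$ pointing into $M$. Then
\[
\langle Y,\mu\rangle=(1-\Theta^2)^q\,H_{2q-1}.
\]
\end{proposition}

\begin{proof}
Take $E_1=\mu$ along $\partial M$, so that $E_2,\dots,E_n$ are tangent to $\Sigma$. The orthonormal basis $\xi,E_2,\dots,E_n$ of $\mathbb{R}^n$ is positive, because $\xi$ points into $\mathbb{R}^n\setminus\Omega$ and an orientation-preserving homeomorphism preserves boundary orientations. Hence $\Theta_1(v)=\langle v,\xi\rangle$ for every $v$. In particular $\Theta=\langle\mu,\xi\rangle$, so that $\xi^\top=\Theta\mu$ and $|\xi^\perp|^2=1-\Theta^2$.

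The vectors $\mu$ and $T_{1j}$ are orthogonal to $E_2,\dots,E_n$, so $\pi$ maps both to multiples of $\xi$. Thus $\Theta_j(T_{1j})=0$ for each $j\geq2$, and
\[
\langle Y,\mu\rangle=-\Theta_1(T_{11})=-\langle T_{11},\xi^\perp\rangle .
\]
By \eqref{T}, only the $B_{ab}$ with $a,b\geq2$ enter $T_{11}$. For these indices $D_{E_a}E_b+K_{ab}\,\xi$ is tangent to $\partial M$, so $B_{ab}=-K_{ab}\,\xi^\perp$. Comparing \eqref{T} with \eqref{H}, we get $T_{11}=-|\xi^\perp|^{2q-2}H_{2q-1}\,\xi^\perp$, and the proposition follows.
\end{proof}

\section{Proof of the theorems}

In each of the three theorems, $f$ is locally constant on the possibly empty set $\Sigma$. For large $r$, apply the divergence theorem to $(2q-1)!\,Y$ on the compact manifold $M_r=M\cap\{|x|\leq r\}$. By Proposition \ref{graph},
\[
(2q-1)!\,\iota_Y\,dM=2\,\iota_X(dx_1\wedge\dots\wedge dx_n),
\]
so the flux through $M\cap\{|x|=r\}$ is twice the integral in \eqref{mass}. Propositions \ref{div} and \ref{bdry} then give
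\begin{align*}
2\int_{S_r}X^i\nu_i\,dS_r={}&\int_{M_r}\big(\Theta L+(2q-1)!\,Q\big)\,dM\\
&+(2q-1)!\int_\Sigma(1-\Theta^2)^qH_{2q-1}\,d\Sigma .
\end{align*}
The function $\Theta L$ is integrable because $|\Theta|\leq1$. So is $Q$: it is smooth on $M$, and by Proposition \ref{graph} and \eqref{decay} it is $O(|D^2f|^{2q}|Df|^2)=O(|x|^{-(q+1)\tau-2q})$ at infinity, where $(q+1)\tau+2q>n$. Letting $r\to\infty$, we obtain
\begin{equation}\label{master}
\begin{split}
\mathrm{m}_q={}&\frac12c_q(n)\int_M\big(\Theta L+(2q-1)!\,Q\big)\,dM\\
&+\frac12(2q-1)!\,c_q(n)\int_{\partial M}(1-\Theta^2)^qH_{2q-1}\,d\Sigma .
\end{split}
\end{equation}
By Proposition \ref{graph}, the first term on the right is $I_q$. If the normal bundle is flat and $L\geq0$, then $I_q\geq0$, since $Q=0$ and $\Theta\geq0$. Taking $\Sigma$ empty proves Theorem~\ref{thm1}.

In Theorem \ref{thm2}, the identity $\Theta^2=1/G$ holds up to $\Sigma$. There $Df$ vanishes on $T\Sigma$, so $G=1+|Df|^2$ and $1-\Theta^2=|Df|^2/(1+|Df|^2)$. Thus \eqref{master} is the asserted formula.

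In Theorem \ref{thm3}, we have $G=\det\big(I+(Df)^tDf\big)\geq1+|Df|^2\to\infty$ as $x\to\Sigma$. By continuity $\Theta=0$ on $\partial M$, and again \eqref{master} is the asserted formula.

For \eqref{penrose} we use the following result of Guan and Li, obtained by chaining the inequalities between consecutive quermassintegrals in \cite[Theorem 2]{GL}. If $1\leq p\leq n-2$ and $S\subset\mathbb{R}^n$ is a smooth closed hypersurface that is star-shaped and strictly $p$-mean convex, then
\[
\int_SH_p\,dS\geq\binom{n-1}{p}\,\omega_{n-1}\left(\frac{|S|}{\omega_{n-1}}\right)^{\frac{n-1-p}{n-1}}.
\]
Apply this with $p=2q-1$ to each component $\Sigma_k$ of $\Sigma$. Since $I_q\geq0$ and $\frac12(2q-1)!\,c_q(n)\binom{n-1}{2q-1}\omega_{n-1}=2^{-q}$, we find
\[
\mathrm{m}_q\geq\frac1{2^q}\sum_k\left(\frac{|\Sigma_k|}{\omega_{n-1}}\right)^{\frac{n-2q}{n-1}}
\geq\frac1{2^q}\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n-2q}{n-1}},
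\]
because $t\mapsto t^s$ is subadditive on $[0,\infty)$ for $0<s<1$. Theorem \ref{thm3} is proved.\qed

\begin{rmk}
De Sousa and Gir\~ao ask for a version of their formula that makes sense beyond graphs \cite[Remark 2 of the arXiv version]{dSG}. Identity \eqref{master} provides one when only the end is a graph. Let $M$ be an oriented immersed submanifold that, outside a compact set, is the graph of a map satisfying \eqref{decay} over the exterior of a ball, oriented there by $\pi$. Keep the hypotheses on $\tau$ and $L$. Suppose that each component of $\partial M$ lies in an $n$-plane parallel to $\mathbb{R}^n$, and choose its unit normal $\xi$ in that plane so that the basis $\xi,E_2,\dots,E_n$ in the proof of Proposition \ref{bdry} is positive. Then \eqref{master} holds with the same proof, since Proposition \ref{graph} was used to derive it only near infinity. As $\Theta$ may now change sign, positivity of the mass does not follow. A different formula for immersed submanifolds, involving the position vector, is proved in \cite{dSG2}.
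\end{rmk}

\end{document}
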